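\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{que}[theorem]{Question}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}

\title{The Gauss map and tangent translates of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simple principally polarized abelian variety of dimension at least six is a Jacobian if and only if the difference of some two points in a general fiber of its Gauss map moves on a curve or on a surface. This establishes, in these dimensions, the solution of the Schottky problem proposed by Ciliberto and van der Geer in terms of translates of the theta divisor that are tangent to it. We prove further cases of their conjecture for Hodge generic abelian varieties, and we show that the full conjecture is false for intermediate Jacobians of cubic threefolds.
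\end{abstract}

\maketitle

\begin{section}{Introduction}

Consider a complex principally polarized abelian variety $(A,\Theta)$ of dimension $g$, with $\Theta$ irreducible and symmetric, and put $V=T_0A$. Translating tangent hyperplanes to the origin gives the generically finite Gauss map
$$\G\colon\Theta\dashrightarrow \PP(V^*)\cong\PP^{g-1}.$$
Auffarth, Codogni and Salvati Manni \cite{ACS} showed that, on the Jacobian of a curve $C$, two smooth points of $\Theta$ that lie on a trisecant of the Kummer variety belong to the same fiber of $\G$. In their description these points differ by an element of the surface $C-C$. General fibers also contain such pairs, namely divisors $D+p$ and $D+q$ of degree $g-1$ contained in the same canonical divisor.

Here we ask whether this behavior singles out Jacobians. Take two distinct points $x,y$ of a general fiber of $\G$ and let the fiber move. We call the subvariety of $A$ swept out by $x-y$ a \textit{difference variety}. The fiber depends on $g-1$ parameters, so one expects to get a divisor. The main theorem of the paper is this.

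\begin{theorem}[= Theorem \ref{thm:main}]\label{intro:main}
Let $A$ be simple and $g\geq 6$. Then $(A,\Theta)$ is a Jacobian if and only if it has a difference variety of dimension at most two.
\end{theorem}

This is closely tied to a conjecture of Ciliberto and van der Geer. Write $\Theta_b=\Theta+b$. For $1\leq k\leq g-2$, let $N_k\subset A$ be the locus of those $b$ for which $\Theta$ and $\Theta_b$ fail to be transversal along a subvariety of dimension $k$. These loci describe the Andreotti--Mayer loci at the boundary of the moduli space. If $\dim\Sing\Theta<k$, then $N_k$ has codimension at least $k+1$, and its components of codimension $k+1$ are exactly the difference varieties of dimension $g-1-k$; see Section \ref{prel}.

\begin{con}[{\cite[Conjecture 14.1]{CvG}}]\label{conj}
Let $A$ be simple and $\dim\Sing\Theta<k$. Then $N_k$ has a component of codimension $k+1$ if and only if either $k=g-2$ and $A$ is a hyperelliptic Jacobian, or $k=g-3$ and $A$ is a Jacobian.
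\end{con}

The conjecture was put forward as an answer to the Schottky problem for simple abelian varieties. For $g\geq6$, Theorem \ref{intro:main} proves it for $k\geq g-3$, which is the part that characterizes Jacobians. For smaller $k$ it predicts that there is no such component. We confirm this in about half of the range when $A$ is \textit{Hodge generic}, meaning that its Hodge group is $\mathrm{Sp}_{2g}$. This holds for instance if $\mathrm{End}(A)=\mathbb Z$ and $g$ is odd \cite{Ri}.

\begin{theorem}[= Theorem \ref{thm:generic}]
Conjecture \ref{conj} holds if $A$ is Hodge generic, $g/2\leq k\leq g-4$ and $k\neq g-5$.
\end{theorem}

Some restriction is necessary.

\begin{theorem}[= Theorem \ref{thm:cubic}]
Conjecture \ref{conj} fails, with $g=5$ and $k=1$, for the intermediate Jacobian of a very general cubic threefold.
\end{theorem}

Andreotti \cite{An} used the Gauss map to recover a curve from its Jacobian. As for recognizing Jacobians, Codogni and Kr\"amer \cite{CK} proved that the degree of $\G$ does so up to extra components. The work closest to ours is that of Grushevsky and Shatsila \cite{GS}. Using Schreieder's criterion \cite{Sc}, they prove the $\Gamma_{00}$ Conjecture and characterize Jacobians by a curve of hyperplanes with reducible preimage under $\G$. Our hypothesis provides neither reducible divisors nor linear relations among theta functions. It only provides non-normal intersections $\Theta\cap\Theta_b$, and most of our proof consists in passing from this to one of their two situations.

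Sections \ref{prel} and \ref{ram} contain the two tools: an identity for traces of holomorphic forms, and an analysis of its poles along the branch locus of $\G$. The three theorems are proved in Sections \ref{surf}, \ref{higher} and \ref{cubic}. We do not settle the other cases of the conjecture, in particular $k=g-3$ for $g=4,5$.

\end{section}

\begin{section}{Preliminaries about fibers of the Gauss map}\label{prel}

From now on $A$ is simple, $g\geq3$, $n=g-1$ and $\PP=\PP(V^*)$. We write $\theta$ for the theta function and for the class of $\Theta$. By \cite{EL}, $\Theta$ is normal with rational singularities. It follows that a resolution $X\to\Theta$ has $H^{q,0}(X)=\bigwedge^qV^*$ for $q\leq n$, and $\Pic^0(X)=\Pic^0(A)$; cf.\ \cite{Sc}. We often use simplicity in the following form: \textit{the tangent spaces of a positive dimensional subvariety of $A$ span $V$.}

For an irreducible subvariety $Z\subsetneq A$, let $\Lambda_Z\subset A\times\PP$ be the conormal variety, which has dimension $n$. The projection $\gamma_Z\colon\Lambda_Z\to\PP$ is finite, cf.\ \cite{CK}. Indeed, the contact form $\langle\xi,dz\rangle$ vanishes on every subvariety of $\Lambda_Z$, so $\xi$ would annihilate the tangent lines of any curve in $\gamma_Z^{-1}(\xi)$. For $Z=\Theta$ we write $\gamma\colon\Lambda\to\PP$. This is the graph of $\G$.

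A \textit{branch} of $Z$ is a local inverse $z(\xi)$ of $\gamma_Z$, regarded as a function from an open subset of $V^*$ to $V$. Since $\langle\xi,dz\rangle=0$, the map $dz\colon V^*\to V$ is symmetric. Its image is $T_zZ$. An integer combination of branches of $\Theta$ satisfies the same equation, so it is a branch of the subvariety it sweeps out; this is the convolution of conormal varieties used in \cite{Kr}. The sum of all the branches of $\Theta$ is constant, because $\PP$ is rational.

Let $Y$ be a component of $\Lambda\times_\PP\Lambda$ that dominates $\PP$ and is not the diagonal. Let $x,y\colon Y\to\Theta$ be the projections, and put
$$u=x-y,\qquad Z=u(Y),\qquad \delta=\dim Z,\qquad k=n-\delta .$$
These $Z$ are the difference varieties. We have $\delta\geq1$, as no translation preserves $\Theta$. For general $b\in Z$, the fiber $Y_b$ is finite over $\PP(T_bZ^\perp)\cong\PP^k$, and $x$ is birational on it. The divisors $\Theta$ and $\Theta_b$ are tangent along $x(Y_b)$, so $Z\subset N_k$ if $k\geq1$.

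Conversely, suppose that $\dim\Sing\Theta<k$, and let $Z\neq\{0\}$ be a component of $N_k$. The pairs $(x,x-b)$, where $b\in Z$ and $x$ is a point of tangency, give a subvariety of $\Lambda\times_\PP\Lambda$ of dimension at least $\dim Z+k$. As $\gamma$ is finite, $\dim Z\leq n-k$, and in case of equality $Z$ is a difference variety.

The map $\Lambda\to\Theta$ is the blow-up of the singular scheme. Let $E_1,E_2$ be the two pull-backs to $Y$ of its exceptional divisor. Both $x^*\Theta-E_1$ and $y^*\Theta-E_2$ are the pull-back of $\OO_\PP(1)$, hence
\begin{equation}\label{eq:E}
x^*\Theta-y^*\Theta\sim E_1-E_2 .
\end{equation}
The following kind of argument goes back to \cite{CvG}.

\begin{lemma}\label{lem:sing}
Let $k\geq1$ and let $b\in Z$ be general. The $(k-1)$-cycles $x_*(E_1|_{Y_b})$ and $y_*(E_2|_{Y_b})$ have the same positive degree. In particular $\dim\Sing\Theta\geq k-1$.
\end{lemma}
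\begin{proof}
The degrees agree because $\Theta-\Theta_b$ is numerically trivial. If they were zero, a general complete intersection curve in $x(Y_b)$ would avoid the images of $E_1$ and $E_2$, so $\OO(\Theta-\Theta_b)$ would be trivial on it. Since $A$ is simple, the restriction of $\Pic^0(A)$ to a curve has finite kernel. So $b$ would be a torsion point, and a very general point of $Z$ is not.
\end{proof}

\begin{lemma}[Trace identity]\label{lem:trace}
For $0\leq q\leq n$ there is a constant $t_q$, which is zero if $q>\delta$, such that for every branch $x$ of $\Theta$
\begin{equation}\label{eq:trace}
\sum_{u}\textstyle\bigwedge^q du=t_q\bigwedge^q dx .
\end{equation}
The sum runs over the branches $u=x-y$ with $(x,y)\in Y$.
\end{lemma}
\begin{proof}
For $\eta\in\bigwedge^qV^*$, the trace of $u^*\eta$ along $x$ is a holomorphic form on $X$. So it equals $x^*\tau(\eta)$ for an endomorphism $\tau$ of $\bigwedge^qV^*$. If $\eta$ is divisible by a general $\xi\in V^*$, then $u^*\eta$ vanishes at all the points above $\xi$. Then $x^*\tau(\eta)$ vanishes at $x(\xi)$, which means that $\tau(\eta)$ is divisible by $\xi$. By continuity this holds for all $\xi$. Hence every decomposable form is an eigenvector of $\tau$, and $\tau$ is a scalar.
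\end{proof}

Part (1) of the next lemma is \cite[Proposition 11]{GS} when the curve is non-degenerate. We include the argument because we cannot assume this.

\begin{lemma}\label{lem:jac}
Each of the following conditions implies that $(A,\Theta)$ is a Jacobian.
\begin{enumerate}
\item The divisor $\gamma^{-1}(v^\perp)$ is reducible for the general point $v$ of a curve in $\PP(V)$.
\item A non-constant integer combination $z$ of branches of $\Theta$ satisfies $dz=\sum_j\omega_j$, where $\omega_j$ is an algebraic $V$-valued $1$-form on a curve $C_j\subset\PP(V)$, pulled back by a local choice of a point $v_j(\xi)\in C_j\cap\xi^\perp$.
\end{enumerate}
In particular, $(A,\Theta)$ is a Jacobian if an integer combination of branches of $\Theta$ sweeps out a curve.
\end{lemma}
\begin{proof}
(1) After a base change, write the divisor of $\partial_v\theta$ on $\Theta$ as $D_v+D_v'$, where $D_v$ and $D'_v$ are algebraic families of non-zero effective divisors. Each of their components dominates $v^\perp$. Fix a general $v_0$. As $\Pic^0(X)=\Pic^0(A)$, the divisor $D_v+D'_{v_0}$ belongs to $|\OO_\Theta(\Theta_{a(v)})|$ for a morphism $a$ with $a(v_0)=0$.

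If $a$ is constant, then $D_v+D'_{v_0}$ is the divisor of some $\partial_w\theta$. This is absurd, since it dominates two different hyperplanes. So $a$ sweeps out a curve. For $a\neq0$ we have $h^0(\OO_\Theta(\Theta_a))=1$, hence $D'_{v_0}-a(v)\subset\Theta$. Thus $\Theta$ is the sum of a curve and a subvariety of dimension $g-2$, and this characterizes Jacobians \cite[Theorem 1]{Sc}.

(2) The conjugates of the $\omega_j$ and the differentials $dx_i$ of the branches of $\Theta$ span a rational representation of a finite Galois group. Project it equivariantly onto the $\mathbb Q$-span of the $dx_i$. Some $\omega_j$ has non-zero projection. This projection is fixed by the monodromy along loops in the hyperplane $v_j(\xi)^\perp$, because $\omega_j$ is. Since $\sum dx_i=0$, this monodromy cannot be transitive on the $x_i$. So (1) holds for $C_j$.

For the last assertion, take for $v_1(\xi)$ the tangent direction of the curve.
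\end{proof}

\end{section}

\begin{section}{Ramification of the Gauss map and poles of the trace identity}\label{ram}

Let $B\subset\PP$ be an irreducible hypersurface, $B^\vee\subset\PP(V)$ its dual variety, and $m=\dim B^\vee$. Near a general point of the cone over $B$, write $\xi=\xi_0+s\epsilon$, with $\xi_0$ on the cone and $\epsilon$ a fixed transversal covector. The tangent space to the cone at $\xi_0$ is $v^\perp$, where $v=v(\xi_0)$ represents a point of $B^\vee$ and $\langle\epsilon,v\rangle=1$.

The differential $dv$ defines a symmetric form of rank $m$ on $v^\perp$. Its kernel $L$ is the annihilator of the affine tangent space $T_vB^\vee$. By reflexivity, $v$ is constant along the linear space $\PP(L)\subset B$, which has dimension $n-1-m$.

Every branch $z$ of every subvariety is a holomorphic function of $\xi_0$ and of a root of $s$. Let $z_0(\xi_0)$ be its value at $s=0$, and put $\rho_z=\langle\epsilon,\partial_sz\rangle$, so that $s\rho_z\to0$. We say that $z$ \textit{has a pole} if $\rho_z$ is unbounded.

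\begin{lemma}\label{lem:local}
For $\lambda\in L$ we have
\begin{equation}\label{eq:local}
\partial_sz=\rho_zv+O(1),\qquad \partial_\lambda z\equiv\partial_\lambda z_0+O(s)\pmod v .
\end{equation}
If $z$ is a branch of a subvariety of dimension $\delta$ and has a pole, then $dz_0\colon L\to V/\langle v\rangle$ has rank at most $\delta-(m+1)/2$.
\end{lemma}
\begin{proof}
For every $\lambda\in v^\perp$, the function $\langle\lambda,\partial_sz\rangle=\langle\epsilon,\partial_\lambda z\rangle$ is bounded. This is the first formula. Integrating, we get $z=z_0+wv+sz_1$, with $w$ and $z_1$ holomorphic in $\xi_0$ and the root of $s$. The second formula follows, since $\partial_\lambda v=0$ for $\lambda\in L$.

Suppose that $z$ has a pole. Let $W(\xi_0)$ be the limit of the tangent space at $z$ as $s\to0$, and let $N=W^\perp$. Then $v\in W$, so $N\subset v^\perp$. The map $\xi_0\mapsto W$ has rank at most $\delta$, so the kernel $K$ of its differential has dimension at least $n-\delta=\dim N-1$. Differentiating $\xi_0\in W^\perp$ and $v\in W$ along $K$ gives $K\subset N$ and $dv(K)\subset W$. Hence the form $dv$ has rank at most one on $N$. It is non-degenerate on $v^\perp/L$, so the image of $N$ in this $m$-dimensional space has dimension $j\leq(m+1)/2$.

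Finally, $dz_0$ is symmetric and takes values in $W$. So modulo $v$ it factors through $v^\perp/N$, where the image of $L$ has dimension $(\delta-1)-(m-j)\leq\delta-(m+1)/2$.
\end{proof}

The Gauss map ramifies along some divisor of $\Theta^{sm}$, because its Jacobian determinant is a non-zero section of the ample line bundle $\OO_\Theta((g+1)\Theta)$.

\begin{proposition}\label{prop:bounds}
Let $B$ be the image of a ramification divisor of $\G$ in $\Theta^{sm}$.
\begin{enumerate}
\item We have $m\geq n-2-\dim\Sing\Theta$, where $\dim\emptyset=-1$.
\item If a difference variety has $2\delta<n$ and $t_q\neq0$ for some $q\geq1$, then $m\leq2(\delta-q)+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x$ be a branch tending to this divisor, with ramification index $e\geq2$. Then $[\xi_0]$ and $s^{1/e}$ are local coordinates on $\Theta$. By \eqref{eq:local}, the kernel of $d\G$ is spanned by $v$, the branch $x$ has a pole, and $dx_0$ is a non-degenerate form on $v^\perp/\langle\xi_0\rangle$.

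(1) The closure of $x_0(L)$ has dimension $n-1-m$. If the inequality fails, it contains a complete curve lying in $\Theta^{sm}$. On the preimage of this curve in $V$ we have $\partial_v\theta=0$ and $\partial_v\nabla\theta=f\,\nabla\theta$ for a holomorphic function $f$. Take for $\theta$ the canonical theta function of the Hermitian form $H$ of the polarization. Then $f(z+\omega)=f(z)+\pi H(v,\omega)$ for every period $\omega$. Hence $f-\pi H(v,z)$ is a harmonic function on the normalization of the curve, so it is constant. Then $H(v,z)$ is both holomorphic and antiholomorphic along the curve, so it is locally constant. This contradicts simplicity.

(2) Put $r=\delta-(m+1)/2$ and suppose that $q-1>r$. We also have $n-1-m>r$: this is clear if $r<0$, and otherwise $n-1-m>2r\geq r$. So we can choose $\lambda_1,\dots,\lambda_{q-1}\in v^\perp$, independent modulo $\xi_0$, with more than $r$ of them in $L$. Choose $\mu_1,\dots,\mu_{q-1}\in v^\perp$ such that $\det\langle\mu_j,\partial_{\lambda_i}x_0\rangle\neq0$.

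For any branch $z$, the minor of $dz$ with rows $\epsilon,\lambda_i$ and columns $\epsilon,\mu_j$ is
$$\rho_z\det\langle\mu_j,\partial_{\lambda_i}z\rangle+O(1).$$
For $z=x$ this is unbounded. For a branch $u$ in \eqref{eq:trace}, either $\rho_u$ is bounded, or the determinant is $O(s)$ by Lemma \ref{lem:local}. In both cases the minor is bounded. This contradicts $t_q\neq0$.
\end{proof}

\end{section}

\begin{section}{Difference surfaces and Jacobians}\label{surf}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $A$ be simple and $g\geq6$. Then $(A,\Theta)$ is a Jacobian if and only if it has a difference variety of dimension at most two. Moreover, Conjecture \ref{conj} holds for $k=g-2$ and $k=g-3$.
\end{theorem}

Until the proof of the theorem, we assume that $n\geq5$, that $Z$ is a difference variety of dimension two, and that $A$ is not a Jacobian. We will show that the preimage under $\gamma$ of the annihilator of a general tangent plane of $Z$ has only two components. This will place $Z$ in the base locus of $\Gamma_{00}$.

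Let $Z_0\subset\mathrm{Gr}(2,V)$ be the closure of the set of tangent planes of $Z$, and let
$$I=\{(W,\xi)\in Z_0\times\PP:\ \xi|_W=0\}.$$
Since $I$ dominates $\PP$, the variety $Z_0$ is a surface and $I\to\PP$ is generically finite. Let $b\in Z$ be general, $W=T_bZ$, and let $\II\colon\mathrm{Sym}^2W\to V/W$ be the second fundamental form. Let $W^{(2)}\subset V$ be the preimage of its image. The Jacobian determinant of $I\to\PP$ at $(W,\xi)$ is $\det(\xi\circ\II)$. Its zero locus in $\PP(W^\perp)$ is the \textit{focal quadric}.

It is classical that a non-developable surface whose second fundamental form has one dimensional image lies in a $\PP^3$; see \cite{GH}. So $\II$ has rank two or three. Let $F$ be a component of the focal quadric. For general $\xi\in F$, the kernel of $\xi\circ\II$ is spanned by a vector $v$. As $b$ and $\xi$ vary, $\xi$ sweeps out a hypersurface $B$, because $\gamma_Z$ is finite. The derivatives of $v$ lie in $W+\II(v,W)\subset\xi^\perp$, so $v$ is the point of $B^\vee$ dual to $\xi$. There are three cases.

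\begin{enumerate}
\item[(a)] $\II$ has rank three. The focal quadric is reduced and irreducible, and $B^\vee$ is the threefold swept out by the lines $\PP(W)$.
\item[(b)] $\II$ has rank two. Then $F$ is a hyperplane, $v$ depends only on $b$, and $\II(v,\kappa)=0$ for a unique direction $\kappa$. Hence $\partial_\kappa v\in W$. Case (b) is the one where $\partial_\kappa v\notin\langle v\rangle$, so that $m=2$.
\item[(c)] As in (b), but $\partial_\kappa v\in\langle v\rangle$. Then $m=1$. Moreover $\kappa\notin\langle v\rangle$, since no curve in $A$ has constant tangent direction.
\end{enumerate}

In rank two, if $\kappa\in\langle v\rangle$ the focal quadric is a double hyperplane. Otherwise it consists of the two hyperplanes $\II(v,v)^\perp$ and $\II(\kappa,\kappa)^\perp$, with kernels $v$ and $\kappa$. They cannot both be of type (c). If they were, we could choose local coordinates $a_1,a_2$ on $Z$ with $\partial_1u=f_1v(a_1)$ and $\partial_2u=f_2\kappa(a_2)$. Then $\partial_1\partial_2u$ would be proportional to both $v$ and $\kappa$, hence zero, and Lemma \ref{lem:jac}(2) would apply.

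So a hypersurface $B$ of type (a) or (b) exists. For such a $B$ we have $T_vB^\vee=W+\II(v,W)$. In particular $\PP(L)\subset F$, and $B^\vee$ spans $\PP(V)$.

\begin{lemma}\label{lem:lines}
Let $B$ be of type (a) or (b), and let $\xi_0\in B$ be general. Then $B^\vee$ is not a ruled surface. The ramification points of $I\to\PP$ that lie above $\xi_0$ and above general points of $Z_0$ consist either of one point of index $2$ or $3$, or of two points of index $2$.
\end{lemma}
\begin{proof}
The ramification index is $3$ if the focal quadric is a double hyperplane, and $2$ otherwise. Each of the planes in question contains $v$.

In case (a) we show that only one line of the family $Z_0$ passes through $v$. A second one would lie in $T_vB^\vee\subset W^{(2)}$, and $\dim W^{(2)}=5$. Choosing four general points on $\PP(W)$, we would get a six dimensional family of tuples $(W,W_1,\dots,W_4)$ of tangent planes. Each tuple is annihilated by a $\PP^{n-5}$ of covectors, which gives $n+1$ parameters in all. This contradicts the finiteness of $\gamma_Z$.

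In case (b), let $\II'$ be the second fundamental form of the surface $B^\vee$. This surface is not developable, as its dual is a hypersurface, and it does not lie in a $\PP^3$. So $\II'$ has rank at least two. Call a tangent direction $\kappa'$ \textit{special} if $\II'(\kappa',\cdot)$ is not injective. The line $\PP(W)$ is spanned by $v$ and $\partial_\kappa v$. It is tangent to $B^\vee$ in a special direction, because the derivatives of $\partial_\kappa v$ lie in the four dimensional space $W^{(2)}$.

Hence $\II'$ is a pencil of binary quadratic forms. Such a pencil has at most two special directions, and if it has a common zero then this is the only special direction. A ruling of $B^\vee$ would be a common zero. The lines $\PP(W)$ would then be rulings, which is impossible as they depend on two parameters. Finally, if $\kappa\in\langle v\rangle$, then $\partial_\kappa^2v\in W+\II(v,W)$. So the direction of $\PP(W)$ is a common zero, and there is only one such line.
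\end{proof}

Let $\Lambda^\nu$ be the normalization of $\Lambda$. For general $W\in Z_0$, let $P_W\subset\Lambda^\nu$ be the preimage of $\PP(W^\perp)$. Let $Z'$ be a smooth projective model, possibly disconnected, of the variety of pairs $(W,T)$ where $T$ is an irreducible component of $P_W$. It is generically finite over $Z_0$.

\begin{proposition}\label{prop:descend}
Every holomorphic $2$-form $\psi$ on $Z'$ is pulled back from $Z_0$.
\end{proposition}
\begin{proof}
Given a branch $x(\xi)$ of $\Theta$ and a local inverse $W(\xi)$ of $I\to\PP$, the component of $P_W$ through $x$ defines a local map from $V^*$ to $Z'$. Let $\psi[x,W]$ be the pull-back of $\psi$ by this map. The map is constant along $W^\perp$, so $\psi[x,W]$, as an element of $\bigwedge^2V$, lies in $\bigwedge^2W$. Taking the trace to $X$, we find $\eta\in\bigwedge^2V^*$ such that
\begin{equation}\label{eq:psi}
\sum_W\psi[x,W]=x^*\eta\qquad\text{for every branch }x.
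\end{equation}

We study this identity near a hypersurface $B$ of type (a) or (b). Suppose that a term is unbounded, and let $W^0$ be the limit of its plane. The unbounded part is divisible by $ds=v$, so $v\in W^0$. Since $m\geq2$ and $B^\vee$ is not a ruled surface, $W^0$ fills out $Z_0$ as $\xi_0$ moves. Thus $Z'\to Z_0$ is \'etale above $W^0$, and $(W^0,\xi_0)$ must be one of the ramification points of Lemma \ref{lem:lines}.

\smallskip
\textit{Step 1: $\eta=0$.} An unbounded term has the form $\varphi\cdot u^*\eta_0$, where $\varphi$ is a bounded function, $\eta_0\in\bigwedge^2V^*$, and $u$ is a branch of $Z$. Its limit $u_0$ is constant along $\PP(L)\subset F$. By \eqref{eq:local}, the value of the term on $(\partial_s,\partial_\lambda)$ is bounded for $\lambda\in L$. On the other hand
$$x^*\eta(\partial_s,\partial_\lambda)=\rho_x\,\eta(v,\partial_\lambda x_0)+O(1).$$
So $\eta(v,\partial_\lambda x_0)=0$ whenever $x$ has a pole.

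The preimage of $F$ in $Y_b$ is an ample divisor, so it has a component that is not contracted by $x$. Take a pair of branches $(x,y)\in Y$ tending to a general point of this component. The branch $u=x-y$ has a pole, because $du=-(\xi\circ\II)^{-1}$. Hence $x$ or $y$ has a pole. Both $x_0$ and $y_0=x_0-b$ are non-constant on $\PP(L)$, which has dimension $n-1-m\geq1$. By simplicity their derivatives along $\PP(L)$ span $V$. So $\eta(v,\cdot)=0$. As $B^\vee$ spans $\PP(V)$, we get $\eta=0$.

\smallskip
\textit{Step 2: adjacent components.} Let $W_1,\dots,W_e$ be the local inverses of $I\to\PP$ that tend to a ramification point $(W^0,\xi_0)$. For any branch $x$ we can write $\psi[x,W_i]=W_i^*\psi_i$, where $\psi_i$ is the germ at $W^0$ given by $\psi$ on one of the sheets of $Z'$. The local trace $\sum_iW_i^*\psi_1$ is holomorphic. By Step 1, the sum
$$\sum_{W^0}\ \sum_{i\geq2}W_i^*(\psi_i-\psi_1)$$
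is therefore bounded. By Lemma \ref{lem:lines} it has at most two terms.

If $\psi_i\neq\psi_1$, the difference does not vanish at the general point $W^0$. The term is then an element of $\bigwedge^2W_i$ of size $|s|^{1/e-1}$. Two such terms cannot cancel. If $e=2$, their directions have different limits. If $e=3$, the angle between their directions has size $|s|^{1/3}$, so the sum has size at least $|s|^{-1/3}$. We conclude that $\psi_1=\dots=\psi_e$.

Now let $T$ and $T'$ be components of $P_{W^0}$ that meet at a point above $\xi_0$. Since $\Lambda^\nu$ is normal, the monodromy $\sigma$ around $B$ permutes transitively the branches tending to this point. So the sheets of $Z'$ through $T$ and $T'$ are those defined by $(x,W_1)$ and $(\sigma^jx,W_1)$, for some $x$ and $j$. The second one is also defined by $(x,\sigma^{-j}W_1)$. Hence $\psi$ has the same germ on these two sheets.

\smallskip
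\textit{Step 3: connectedness.} It remains to see that any two components of $P_W$ are joined by a chain of such meetings. The preimage in $\Lambda^\nu$ of any line in $\PP$ is connected \cite[Theorem 3.3.3]{La}. Away from the focal quadrics, $\Lambda^\nu\times_\PP I$ is \'etale over $\Lambda^\nu$, so it is normal, and so is its general fiber over $Z_0$. Thus distinct components of $P_W$ meet only above the focal quadric. A general line of $\PP(W^\perp)$ meets this quadric at general points. This finishes the proof if no focal component has type (c).

Suppose that $\II(v,v)^\perp$ has type (c). By Lemma \ref{lem:jac}(1), $\gamma^{-1}(v^\perp)$ is irreducible. Repeat the argument with its normalization in place of $\Lambda^\nu$, with $\PP(v^\perp)$ in place of $\PP$, and with the curve of planes along which $v$ is constant in place of $Z_0$. This curve has direction $\kappa$, and the Jacobian determinant of the new incidence variety over $\PP(v^\perp)$ is $\xi(\II(\kappa,\kappa))$. So the components are connected by meetings above the other focal hyperplane, which has type (b).
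\end{proof}

The next proof sums the points of a fiber over a rational base, a device that is also used in \cite[Lemma 7]{GS}.

\begin{proposition}\label{prop:two}
For general $b\in Z$ and $W=T_bZ$, the variety $P_W$ has exactly two components. Their images in $\Theta$ lie in $\Theta_b$ and in $\Theta_{-b}$.
\end{proposition}
\begin{proof}
For $(W,T)\in Z'$, let $f(W,T)\in A$ be the sum of the points of $T$ above a general $\xi\in\PP(W^\perp)$. It does not depend on $\xi$. A component of $Y_b$ gives, through $x$ and $y$, two components $T$ and $T-b$ of $P_W$, whose images lie in $\Theta_b$ and $\Theta_{-b}$. The values of $f$ on them differ by a positive multiple of $b$. So they are distinct, and $f$ is non-constant on some component $Z''$ of $Z'$.

Locally $f$ is a sum of branches of $\Theta$. By Lemma \ref{lem:jac}, $f(Z'')$ is not a curve, so it is a surface. Its tangent plane is $W$, since $df$ is symmetric and vanishes on $W^\perp$. As $A$ is simple, $Z''$ is of general type, with irregularity $q\geq g$ and $p_g>0$. Proposition \ref{prop:descend}, applied to a form supported on $Z''$, shows that $Z'=Z''$.

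Let $d$ be the degree of $Z'\to Z_0$. The forms in $f^*\bigwedge^2V^*$ define this map, and all $2$-forms come from $Z_0$. So the canonical map of $Z'$ has degree $d$ onto a surface with the same geometric genus. As in Beauville \cite{B1} (see also \cite{MLP}), the inequalities of Castelnuovo and Bogomolov--Miyaoka--Yau give, on the minimal model of $Z'$,
$$d(3p_g-7)\leq K^2\leq9(p_g-q+1).$$
If $d\geq3$, this forces $q\leq3$. So $d=2$.
\end{proof}

Recall that $\Gamma_{00}\subset H^0(A,2\Theta)$ is the space of sections of multiplicity at least four at the origin. By \cite[Theorem 1]{GS}, an indecomposable $(A,\Theta)$ with $g\geq4$ is a Jacobian if the base locus of $\Gamma_{00}$ has positive dimension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a non-hyperelliptic Jacobian, $C-C$ is a difference variety. On a hyperelliptic Jacobian with involution $\iota$, so is the curve $\{p-\iota p\}$. If $\delta=1$, then $A$ is a Jacobian by Lemma \ref{lem:jac}. It is hyperelliptic by Martens' theorem, since $\dim\Sing\Theta\geq g-3$ by Lemma \ref{lem:sing}.

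Let $\delta=2$. If $\dim\Sing\Theta=g-3$, then $A$ is a hyperelliptic Jacobian by Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ}. This case is excluded by the hypothesis of Conjecture \ref{conj}. So let $\dim\Sing\Theta\leq g-4$, and suppose that $A$ is not a Jacobian.

Let $w_1,w_2$ be a basis of $T_bZ$, with $b$ general. The scheme
$$P=\{\theta=\partial_{w_1}\theta=\partial_{w_2}\theta=0\}$$
is a complete intersection of dimension $g-3$, with no component in $\Sing\Theta$. The map $\G$ is \'etale at its generic points, so it is reduced. By Proposition \ref{prop:two}, the section $\theta(z-b)\theta(z+b)$ of $2\Theta$ vanishes on $P$.

Following \cite{BD}, we use the Koszul complex
$$0\to\OO_\Theta\to\OO_\Theta(\Theta)^{\oplus2}\to\mathcal I_{P/\Theta}(2\Theta)\to0 .$$
We have $H^1(\OO_\Theta)=H^1(\OO_A)$ and $H^1(\OO_\Theta(\Theta))=H^2(\OO_A)$. The induced map on $H^1$ is the cup product with the two independent classes of $H^1(\OO_A)$ that correspond to $w_1,w_2$, so it is injective. Since $H^0(\OO_\Theta(\Theta))$ consists of the derivatives of $\theta$, our section is, on $\Theta$, a quadratic form in these derivatives. Therefore
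$$\theta(z-b)\theta(z+b)=c\,\theta^2+\sum c_{ij}(\theta\,\partial_i\partial_j\theta-\partial_i\theta\,\partial_j\theta)$$
for some constants $c,c_{ij}$. By the addition formula, this says that $b$ is a base point of $\Gamma_{00}$. So the base locus contains $Z$, and $A$ is a Jacobian, a contradiction.
\end{proof}

\end{section}

\begin{section}{Difference varieties of higher dimension}\label{higher}

The two bounds of Proposition \ref{prop:bounds} conflict when $t_q\neq0$ for some $q$ close to $\delta$. We obtain such a $q$ by reading \eqref{eq:E} in cohomology.

\begin{proposition}\label{prop:sl2}
Let $A$ be Hodge generic, and let $Z$ be a difference variety with $2\delta<n$ and $\dim\Sing\Theta<k$. If $\delta$ is odd, then $t_\delta\neq0$. If $\delta$ is even, then $t_\delta\neq0$ or $t_{\delta-1}\neq0$.
\end{proposition}
\begin{proof}
Replace $Y$ by a resolution, and consider the operator $\Psi=x_*y^*$ of degree two on $H^*(A,\mathbb C)$. For $\alpha\in H^{i,0}(A)$ with $i\leq n$, expanding $y=x-u$ and applying Lemma \ref{lem:trace} gives
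$$\Psi\alpha=c(i)\,\theta\alpha,\qquad c(i)=\sum_{q=0}^\delta(-1)^q\binom iq t_q .$$
We must show that the degree of the polynomial $c$ is at least the largest odd integer not exceeding $\delta$.

Let $\mathsf e,\mathsf h,\mathsf f$ be the Lefschetz $\mathfrak{sl}_2$-triple, where $\mathsf e$ is the product with $\theta$. The Pontryagin product with $\theta^{g-1}$ is a non-zero multiple of $\mathsf f$; see \cite{B3}. All Hodge classes are multiples of powers of $\theta$, so the Pontryagin product with $[Z]$ is a non-zero multiple of $\mathsf f^\delta$.

The $(n-1)$-cycles $(x,u)_*E_1$ and $(y,u)_*E_2$ are supported on $\Sing\Theta\times Z$, which has dimension at most $n-1$. So they have the form $\Sigma\times Z$ and $\Sigma'\times Z$. By Lemma \ref{lem:sing}, the classes of $\Sigma$ and $\Sigma'$ are the same positive multiple of $\theta^{\delta+2}$. Hence \eqref{eq:E} gives
$$[\mathsf e,\Psi]\alpha=[\Sigma]\cdot(\alpha*[Z])-(\alpha\cdot[\Sigma'])*[Z]=a\,[\mathsf e^{\delta+2},\mathsf f^\delta]\alpha$$
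for a constant $a\neq0$. In other words
$$\Psi=a\Psi_0+\Psi_1,\qquad\Psi_0=\sum_{p=0}^{\delta+1}\mathsf e^p\,\mathsf f^\delta\,\mathsf e^{\delta+1-p},\qquad[\mathsf e,\Psi_1]=0 .$$

Taking the graded commutator of $\Psi$ with a class $\beta\in H^1(A)$ inserts a factor $u^*\beta$, and a product of more than $2\delta$ such factors vanishes. So $\Psi$ is a differential operator of order at most $2\delta$ on the exterior algebra $H^*(A)$. It is a morphism of Hodge structures, hence it commutes with $\mathrm{Sp}_{2g}$. By classical invariant theory \cite{Ho}, the invariant symbols are generated by those of $\mathsf e,\mathsf h,\mathsf f$, which have orders $0,1,2$. Thus $\Psi$, $\Psi_0$ and $\Psi_1$ are linear combinations of operators $\mathsf e^{p+1}\mathsf f^p\mathsf h^l$ with $2p+l\leq2\delta$.

If $\alpha$ is primitive of degree $g-r$, such an operator sends $\mathsf e^j\alpha$ to
$$(2j-r)^l\prod_{i=0}^{p-1}(j-i)(r-j+i+1)\cdot\mathsf e^{j+1}\alpha .$$
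This coefficient is a polynomial in $(r,j)$ of degree at most $2\delta\leq g-2$, and it is invariant under $(r,j)\mapsto(-r-2,\,j-r-1)$. Let $\phi_0$ and $\phi_1$ be the polynomials obtained in this way from $\Psi_0$ and $\Psi_1$.

Since $[\mathsf e,\Psi_1]=0$, the polynomial $\phi_1(r,j+1)-\phi_1(r,j)$ vanishes at all the integer points of the triangle $0\leq j\leq r-2\leq g-2$. By the degree bound it vanishes identically. So $\phi_1$ depends only on $r$, and it is an even function of $r+1$. Next, the equality
$$c(g-r)=a\,\phi_0(r,0)+\phi_1(r)$$
holds for $r=1,\dots,g$, hence identically. Only the terms $p=0,1$ of $\Psi_0$ contribute on primitive classes, and they give
$$\phi_0(r,0)=\delta!\,(r-1)(r-2)\cdots(r-\delta+1)\big((\delta+2)r-\delta(\delta+1)\big).$$
As a polynomial in $r+1$, this has $\delta$ positive roots, so none of its coefficients is zero. Its odd coefficients cannot be cancelled by $\phi_1$.
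\end{proof}

\begin{theorem}\label{thm:generic}
Let $A$ be Hodge generic. Suppose that $\dim\Sing\Theta<k$, where $g/2\leq k\leq g-4$ and $k\neq g-5$. Then every component of $N_k$ has codimension at least $k+2$.
\end{theorem}
\begin{proof}
Otherwise there is a difference variety of dimension $\delta=n-k$, with $2\delta<n$, $\delta\geq3$ and $\delta\neq4$. If $q\geq1$ and $t_q\neq0$, Proposition \ref{prop:bounds} gives
$$\delta-1\leq m\leq2(\delta-q)+1 .$$
By Proposition \ref{prop:sl2}, this implies $\delta\leq2$ if $\delta$ is odd, and $\delta\leq4$ if $\delta$ is even. Both are contradictions.
\end{proof}

\end{section}

\begin{section}{Cubic threefolds and a counterexample}\label{cubic}

Let $(A,\Theta)$ be the intermediate Jacobian of a very general cubic threefold. It is simple of dimension five, and it is not a Jacobian. We use the following facts from \cite{CG} and \cite{B2}. The cubic lies naturally in $\PP(V)$. Its Fano surface of lines $S$ embeds in $A$, and the projectivized tangent plane of $S$ at $\ell$ is the line $\ell$ itself. Finally, $\Theta=S-S$, and the origin is its only singular point. It follows that, for skew lines $\ell$ and $\ell'$, the hyperplane $\G(\ell-\ell')$ is their span.

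\begin{theorem}\label{thm:cubic}
The differences of incident lines give a component of $N_1$ of codimension two. Hence Conjecture \ref{conj} is false for $g=5$ and $k=1$.
\end{theorem}
\begin{proof}
A general hyperplane $\xi$ cuts out a smooth cubic surface. Choose on it two incident lines $\ell_1,\ell_2$, and one of the eight lines $\ell$ skew to both. Then $\ell_1-\ell$ and $\ell_2-\ell$ are distinct points of $\G^{-1}(\xi)$, and their difference is $\ell_1-\ell_2$. Pairs of incident lines on the threefold depend on three parameters, so the corresponding difference variety has $\delta\leq3$. Lemma \ref{lem:sing} gives $0=\dim\Sing\Theta\geq3-\delta$. So $\delta=3$, and this difference variety is a component of $N_1$.
\end{proof}

This suggests a corrected form of the conjecture.

\begin{que}
If a simple principally polarized abelian variety has a difference variety that is not a divisor, must it be a Jacobian or the intermediate Jacobian of a cubic threefold?
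\end{que}

\end{section}

\end{document}
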